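\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\kerr}{Ker}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\begin{document}

\title[Killing vector fields and Kaluza--Klein consistency]
{Killing vector fields and the Kaluza--Klein consistency condition on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Killing vector fields $K$ on a compact Einstein manifold with $\Ric=(n-1)g$ for which
$|K|^2+\frac12|\nabla K|^2$ is constant. This is the necessary condition of Duff, Nilsson, Pope and Warner for keeping the gauge field of $K$
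in a massless Kaluza--Klein truncation. We prove that a nonzero field of this kind has no zeros unless $g$ has constant curvature.
Hence spherical space forms are the only Einstein coset spaces $G/H$, $\dim H>0$, on which all Killing fields of $G$ satisfy the condition.
On a Sasaki--Einstein manifold of non-constant curvature only multiples of Reeb fields satisfy it.

\vspace{2mm} \noindent Key words and phrases: Einstein manifolds, Kaluza--Klein reduction, Killing vector fields, Ricci-flat cones, Sasaki--Einstein manifolds.
\end{abstract}

\maketitle

\section*{Introduction and the main results}

Let $(M,g)$ be a compact Einstein manifold of dimension $n\geq 2$ with $\Ric=(n-1)g$. To Killing vector fields $K$ and $L$ on $M$ we attach the function
\begin{equation}\label{defY}
Y(K,L)=K_iL_i+\tfrac12\,\nabla_iK_j\,\nabla_iL_j
\end{equation}
(components are taken in an orthonormal frame, and repeated indices are summed).
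We call $K$ {\it consistent} if $Y(K,K)$ is constant on $M$. Equivalently, $|K|^2$ is the sum of a constant and an element of the Laplace eigenspace
with eigenvalue $2(n+1)$, see lemma \ref{bochner}. A Lie algebra of Killing fields is {\it consistent} if all its elements are.

The name comes from supergravity. For $n=7$ and $n=4$ the manifold $M$ gives a Freund--Rubin vacuum of eleven-dimensional supergravity,
and for $n=5$ it gives one of type IIB supergravity. Every Killing field of $M$ produces a gauge field in the remaining dimensions.
The functions (\ref{defY}) multiply the energy-momentum tensor of these gauge fields in the reduced Einstein equations, so they have to be constant
if the massive gravitons are to be discarded. Duff, Nilsson, Pope and Warner \cite{DNPW} found this necessary condition for $n=7$ in 1984.
The other dimensions are discussed in \cite[section 2]{HMP}.

Two kinds of examples are known. On a round sphere all Killing fields are consistent, and the full nonlinear truncations on $S^7$, $S^4$ and $S^5$ do exist
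\cite{dWN, NVvN, BHS}. On any $M$, the Killing fields of constant length are consistent. These have no zeros, and they include the fields of the
group manifold reductions of DeWitt. Reductions on a coset space $G/H$ with $\dim H>0$ that keep all gauge fields of $G$ are called
{\it Pauli reductions} in \cite{CGLP}, where the lack of a systematic understanding of their existence is pointed out. A recent survey is \cite{DNP}.

Hoxha, Martinez-Acosta and Pope \cite{HMP} asked whether consistency is a special feature of spheres, and expected that it is.
They treated the homogeneous Einstein circle bundles over products of two or more complex projective spaces, and showed that the Killing fields
of the non-abelian factors of the isometry group are not consistent. They also presented this as support for the earlier suggestion that
only the fields of the supergravity multiplet can be kept. For a Sasaki--Einstein manifold this would mean that only the Reeb fields are consistent.
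That the supergravity multiplet {\it can} always be kept was conjectured by Gauntlett and Varela \cite{GV} and proved in \cite{CJPW}.
In the opposite direction we know only of computations on explicit families of spaces.

In this paper we show that, among all compact Einstein manifolds, only the spherical space forms pass the test for Pauli reductions.
No homogeneity or supersymmetry is assumed, and one Killing field is enough.
All manifolds are connected. Except in theorem \ref{theorem2} and its proof, $(M,g)$ is as above.

\begin{theorem}\label{theorem1}
If a nonzero consistent Killing vector field on $(M,g)$ vanishes at some point, then $(M,g)$ has constant sectional curvature $1$.
\end{theorem}

\begin{corollary}\label{cor1}
If $(M,g)$ is not of constant curvature, then every consistent Lie algebra acts locally freely on $M$, and so has dimension at most $n$.
In particular, if $M=G/H$, where $G$ acts effectively by isometries, $\dim H>0$, and the Lie algebra of $G$ is consistent, then $(M,g)$ is a spherical space form.
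\end{corollary}

Locally free consistent algebras do occur, see section \ref{examsec}. In the dimensions that arise in supergravity little room is left for them.

\begin{corollary}\label{cor2}
Suppose that $(M,g)$ is not of constant curvature.

{\rm 1)} If $\chi(M)\neq 0$, in particular if $n=4$, then $M$ has no nonzero consistent Killing field.

{\rm 2)} If $n=5$ or $n=7$, then a consistent Lie algebra is never transitive, and each of its simple ideals is isomorphic to $su(2)$.
In particular, it does not contain $su(3)$.
\end{corollary}

We deduce theorem \ref{theorem1} from the following local statement, applied to the cone over~$M$.

\begin{theorem}\label{theorem2}
Let $K$ be a Killing vector field on a Ricci-flat Riemannian manifold, which need not be complete. Suppose that $K$ vanishes at a point $o$ and
that $|\nabla K|$ is constant. Then $\nabla K$ is parallel. Moreover, a neighborhood of $o$ is a Riemannian product in which one factor is flat,
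and $K$ is an infinitesimal rotation of this factor.
\end{theorem}

The constancy of $|\nabla K|$ is one scalar equation, and the Bochner formula for it has a curvature term of no definite sign.
We differentiate this equation at $o$ up to the first order at which the metric differs from a product, and find a sum of squares there.

For Sasaki--Einstein manifolds we get a complete answer, which confirms the suggestion recalled above as far as Killing fields are concerned.

\begin{theorem}\label{theorem3}
Let $(M,g)$ be a Sasaki--Einstein manifold of non-constant curvature. A Killing field is consistent if and only if it is a constant multiple of the Reeb field
of a Sasakian structure with the metric $g$. These fields form a Lie algebra, which is $su(2)$ if $g$ is $3$-Sasakian and is one-dimensional otherwise.
\end{theorem}

Finally, on a coset space we can say more about a single consistent field. Here we combine theorem \ref{theorem1} with results of Nikonorov \cite{Nik}
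on Killing fields of constant length.

\begin{theorem}\label{theorem4}
Let $M=G/H$ be of non-constant curvature, where $G$ is a compact connected group acting effectively by isometries. Let $K\in\mathfrak{g}$ be consistent,
let $\mathfrak{g}_1$ be a simple ideal of $\mathfrak{g}$ in which $K$ has a nonzero component, and let $\mathfrak{k}$ be the centralizer of $K$ in $\mathfrak{g}_1$.
Then either $\mathfrak{g}_1$ is consistent and $\mathfrak{g}_1\cap\mathfrak{h}=0$, or $(\mathfrak{g}_1,\mathfrak{k})$ is an irreducible Hermitian symmetric pair
of classical type. In particular, if $G$ is an exceptional simple group and $\dim H>0$, then no nonzero element of $\mathfrak{g}$ is consistent.
\end{theorem}

Our results concern the condition (\ref{defY}). Other theories and vacua lead to other conditions, and may admit Pauli reductions on other spaces \cite{BPS}.
Also, we do not classify the nowhere vanishing consistent fields on a general Einstein manifold, see section \ref{questsec}.

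Section \ref{examsec} contains examples. Sections \ref{prelimsec} and \ref{algsec} provide the differential identities and the algebraic inequality that we need.
Theorems \ref{theorem1} and \ref{theorem2} and the corollaries are proved in section \ref{mainsec}, theorem \ref{theorem3} in section \ref{sassec}, and
theorem \ref{theorem4} in section \ref{homsec}. The last section lists some open questions.

\section{Examples of consistent Killing vector fields}\label{examsec}

The examples below use lemmas \ref{bochner} and \ref{cone} of the next section.

\begin{example}\label{ex1}
If $(M,g)$ has constant curvature $1$, then its cone is flat. The covariant derivative of a Killing field on a flat manifold is parallel.
Hence all Killing fields on $M$ are consistent.
\end{example}

\begin{example}\label{ex2}
A Killing field of constant length is consistent. This applies to Reeb fields, and to every Killing field that commutes with a transitive isometry group.
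So we get consistent Lie algebras of non-constant curvature metrics: $su(2)$ on the Einstein product $S^2\times S^3$ and on the squashed $S^7$,
and the algebra of left-invariant fields on a compact simple Lie group of rank at least $2$ with its bi-invariant Einstein metric.
Thus the condition $\dim H>0$ in corollary \ref{cor1} is needed.
\end{example}

\begin{example}\label{ex3}
The symmetric space $SU(2q)/Sp(q)$, $q\geq 3$, has a Killing field of constant length whose centralizer in $su(2q)$ is $su(2q-1)\oplus\mathbb{R}$,
see \cite[example 1]{Nik}. Together with example \ref{ex2}, this shows that both cases of theorem \ref{theorem4} occur.
\end{example}

\begin{example}\label{ex4}
Let $(N,g_N)$ be an Einstein manifold of dimension $n-2$ and of non-constant curvature, with $\Ric=(n-3)g_N$. The metric
$dt^2+\sin^2t\,d\theta^2+\cos^2t\,g_N$, $0\leq t<\pi/2$, on the product of a disc with $N$ satisfies $\Ric=(n-1)g$.
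Its cone is the product of $\mathbb{R}^2$ with the cone over $N$. The function $Y(\partial_\theta,\partial_\theta)$ is constant, and $\partial_\theta$ vanishes at $t=0$.
So theorem \ref{theorem1} fails for incomplete metrics.
\end{example}

\section{Preliminaries on Killing vector fields and cones}\label{prelimsec}

We put $\Delta=\nabla_i\nabla_i$ and choose the sign of the curvature tensor so that $R_{1212}$ is a sectional curvature. The square of the norm of a tensor
is the sum of the squares of all its components. A Killing field $K$ satisfies the standard identities (see e.g. \cite{Bes})
\begin{equation}\label{kostant}
\nabla_j\nabla_kK_l=K_iR_{ijkl},\qquad \tfrac12\Delta|K|^2=|\nabla K|^2-\Ric(K,K).
\end{equation}
The second of them gives at once

\begin{lemma}\label{bochner}
Every Killing field $K$ on $(M,g)$ satisfies $4Y(K,K)=\Delta|K|^2+2(n+1)|K|^2$.
\end{lemma}

The {\it cone} over $M$ is $(0,\infty)\times M$ with the metric $\bar g=d\varrho^2+\varrho^2g$. It is Ricci-flat, since $\Ric=(n-1)g$.
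For vector fields $v,w$ on $M$ its connection is
\begin{equation}\label{conecon}
\bar\nabla_vw=\nabla_vw-\varrho\, g(v,w)\,\partial_\varrho,\qquad \bar\nabla_v\partial_\varrho=\bar\nabla_{\partial_\varrho}v=\varrho^{-1}v,\qquad
\bar\nabla_{\partial_\varrho}\partial_\varrho=0 .
\end{equation}
A Killing field on $M$ is also a Killing field on the cone, and (\ref{conecon}) yields

\begin{lemma}\label{cone}
For Killing fields $K,L$ on $M$ we have $\bar g(\bar\nabla K,\bar\nabla L)=2Y(K,L)$. In particular, $K$ is consistent if and only if $|\bar\nabla K|$ is constant on the cone.
\end{lemma}

\begin{lemma}[Gallot {\cite[proposition 3.1]{Gal}}]\label{gallot}
If the cone over a complete Riemannian manifold of dimension at least $2$ has reducible holonomy, then the manifold has constant curvature $1$.
\end{lemma}

We will also use that an Einstein metric is real analytic in harmonic coordinates and in geodesic normal coordinates \cite{DK}. Its Killing fields are then
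analytic too. The next lemma contains the identity on which the proof of theorem \ref{theorem2} is based.

\begin{lemma}\label{identity}
For a Killing field $K$ on a Ricci-flat manifold put
$$
\Psi_{kl}=\nabla_kK_l,\qquad P_{jkl}=K_iR_{ijkl},\qquad \sigma_{kl}=\Psi_{ij}R_{ijkl},\qquad U_{jpkq}=\Psi_{ji}R_{ipkq}.
$$
Then $\nabla\Psi=P$ and $\Delta\Psi=-\sigma$. If $|\Psi|$ is constant, then
\begin{equation}\label{main}
\Delta|P|^2+3|\sigma|^2-4\,\nabla_j\sigma_{kl}\,P_{jkl}-4\,U_{jpkq}U_{kqjp}+2R_{pqkl}P_{jpq}P_{jkl}=0 .
\end{equation}
\end{lemma}

\begin{proof}
The equality $\nabla\Psi=P$ is (\ref{kostant}). Since $\Ric=0$, we have $\nabla_jR_{ijkl}=0$, and so $\Delta\Psi_{kl}=\Psi_{ji}R_{ijkl}=-\sigma_{kl}$.
Put $f=R_{pqkl}\Psi_{pq}\Psi_{kl}$. Then $\frac12\Delta|\Psi|^2=|P|^2-f$. If $|\Psi|$ is constant, we get $f=|P|^2$, and it remains to compute $\Delta f$.

The curvature tensor of a Ricci-flat metric satisfies (see \cite[section 7]{Ham})
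$$
\Delta R_{ijkl}=-R_{ijpq}R_{klpq}-2R_{ipkq}R_{jplq}+2R_{iplq}R_{jpkq}.
$$
We have $R_{ipkq}\Psi_{ij}=-U_{jpkq}$ and $R_{jplq}\Psi_{kl}=U_{kqjp}$. Therefore,
$$
(\Delta R_{ijkl})\Psi_{ij}\Psi_{kl}=-|\sigma|^2+4\,U_{jpkq}U_{kqjp}.
$$
By the product rule,
$$
\Delta f=(\Delta R_{ijkl})\Psi_{ij}\Psi_{kl}+4(\nabla_jR_{pqkl})\Psi_{pq}P_{jkl}+2R_{pqkl}P_{jpq}P_{jkl}-2|\sigma|^2 .
$$
Substituting $(\nabla_jR_{pqkl})\Psi_{pq}=\nabla_j\sigma_{kl}-R_{pqkl}P_{jpq}$ and $f=|P|^2$, we obtain (\ref{main}).
\end{proof}

\section{Some algebraic lemmas}\label{algsec}

In this section $V$ is a Euclidean vector space with an orthonormal basis $\{e_i\}$ and coordinates $y_i$, and $\Delta=\partial_i\partial_i$.
We supply the real polynomials on $V$ with the Fischer inner product \cite{Fis}: the monomials are orthogonal and $\|y^\nu\|^2=\nu!$.
Then {\it $\partial_i$ is adjoint to multiplication by $y_i$}. For homogeneous $u,v$ of degree $d$ we have
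\begin{equation}\label{fischer}
\sum_i\|\partial_iu\|^2=d\,\|u\|^2,\qquad \sum_{i_1,\dots,i_d}(\partial_{i_1}\cdots\partial_{i_d}u)(\partial_{i_1}\cdots\partial_{i_d}v)=d!\,\langle u,v\rangle .
\end{equation}
For tensors with polynomial components, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ include the sum over all components. The symbol $|\cdot|$ still denotes the pointwise norm.

\begin{lemma}\label{powers}
Let $d\geq0$. All polynomials below are homogeneous, and those of degree $-1$ are zero.

{\rm 1)} If $u$ and $v$ are harmonic of degree $d$, then $\Delta^d(uv)=2^d\,d!\,\langle u,v\rangle$.

{\rm 2)} If $u$ has degree $d+1$ and $\Delta^2u=0$, and $v$ is harmonic of degree $d-1$, then
$$
\Delta^d(uv)=2^{d-1}d!\,\langle \Delta u,v\rangle,\qquad
\Delta^{d+1}(u^2)=(d+1)!\,\bigl(2^{d+1}\|u\|^2+2^{d-1}\|\Delta u\|^2\bigr).
$$
\end{lemma}

\begin{proof}
By the product rule,
$$
\Delta^k(uv)=\sum_{a+b+c=k}\frac{k!\;2^c}{a!\,b!\,c!}\sum_{i_1,\dots,i_c}(\partial_{i_1}\cdots\partial_{i_c}\Delta^au)(\partial_{i_1}\cdots\partial_{i_c}\Delta^bv).
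$$
In 1) only $(a,b)=(0,0)$ contributes. In the first formula of 2) only $(a,b)=(1,0)$ contributes, and in the second only $(0,0)$ and $(1,1)$ do.
Now apply (\ref{fischer}).
\end{proof}

Fix a skew-symmetric operator $\psi$ on $V$, $\psi e_i=\psi_{ij}e_j$, and let $K=\psi y$ be the corresponding linear vector field, so that $K_j=y_i\psi_{ij}$.
Put $V_0=\kerr\psi$ and $V_1=\im\psi$, and let $\pi$ be the orthogonal projection onto $V_0$.
For a covariant tensor field $T$ we denote by $T^{(a)}$ the result of applying $\psi$ to its $a$-th argument; for example, $T^{(1)}(v,w)=T(\psi v,w)$.
The maps $T\mapsto T^{(a)}$ are skew-adjoint, and the Lie derivative is $\mathcal{L}_KT=\partial_KT+\sum_aT^{(a)}$.

We call $T$ {\it neutral} if $T=\pi^*T$. This means that $T$ is constant along $V_1$ and all $T^{(a)}$ vanish.
Euclidean derivatives, traces and homogeneous Taylor components of neutral tensors are neutral.

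Let $h$ be a symmetric $2$-tensor whose components are homogeneous polynomials of degree $m\geq2$. We define
\begin{equation}\label{defs}
\begin{gathered}
\Gamma_{jkl}=\partial_kh_{jl}-\partial_lh_{jk},\qquad r_{ijkl}=\partial_i\Gamma_{jkl}-\partial_j\Gamma_{ikl},\\
p_{jkl}=K_ir_{ijkl},\qquad s_{kl}=\psi_{ij}r_{ijkl},\qquad \omega_l=K_jh_{jl}.
\end{gathered}
\end{equation}
The tensor $-\frac12r$ is the linearized curvature of $h$. It has the symmetries of a curvature tensor, and
\begin{equation}\label{bianchi}
\partial_qr_{ijkl}+\partial_ir_{jqkl}+\partial_jr_{qikl}=0 .
\end{equation}

\begin{lemma}\label{harmonic}
If the tensor $c_{ik}=r_{ijkj}$ is neutral, then $r^{(1)}$, $r^{(3)}$ and $s$ are harmonic, and $\Delta p_{jkl}=-\partial_js_{kl}$.
\end{lemma}

\begin{proof}
Contracting (\ref{bianchi}) we get $\partial_qr_{ijkq}=\partial_jc_{ik}-\partial_ic_{jk}$, so the divergence of $r$ is neutral.
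Applying $\partial_q$ to (\ref{bianchi}) we then see that $\Delta r$ is neutral. This gives the first assertion, and also $K_i\Delta r_{ijkl}=0$.
Hence $\Delta p_{jkl}=2\psi_{qi}\partial_qr_{ijkl}$. This equals $-\partial_js_{kl}$, by (\ref{bianchi}) contracted with $\psi_{qi}$.
\end{proof}

The following proposition is the key step of the paper.

\begin{proposition}\label{squares}
Suppose that $y_jh_{jl}=0$ and $\mathcal{L}_Kh=0$. Put $z=\sum_k\|\partial_{\psi e_k}h\|^2$. Then
\begin{multline}\label{sos}
(m-1)\|p\|^2-2\langle r^{(1)},r^{(3)}\rangle\\
=2m\Bigl(z+(m+1)\|h^{(1)}-h^{(2)}\|^2+(m+1)(m-2)\|\omega\|^2\Bigr).
\end{multline}
In particular, the left-hand side is positive unless $h$ is neutral.
\end{proposition}

\begin{proof}
Put $\Xi=\Gamma^{(2)}+\Gamma^{(3)}$, $T=\Xi-\Gamma^{(1)}$ and $F_{kl}=K_j\Gamma_{jkl}$. We first express the left-hand side through $F$, $\Xi$ and $T$.

Differentiating $y_jh_{jl}=0$ gives $y_j\partial_kh_{jl}=-h_{kl}$. From this and Euler's formula,
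\begin{equation}\label{radial}
y_j\Gamma_{jkl}=0,\qquad y_k\Gamma_{jkl}=(m+1)h_{jl},\qquad y_ir_{ijkl}=m\,\Gamma_{jkl}.
\end{equation}
Since $K$ is linear, $\mathcal{L}_K\Gamma=0$. Therefore,
$$
p_{jkl}=\partial_K\Gamma_{jkl}-\partial_jF_{kl}+\Gamma^{(1)}_{jkl}=-\Xi_{jkl}-\partial_jF_{kl}.
$$
The two terms on the right are orthogonal, because $y_j\Xi_{jkl}=0$. As $F$ has degree $m$, we get
$$
\|p\|^2=\|\Xi\|^2+m\|F\|^2,\qquad \langle p,\Xi\rangle=-\|\Xi\|^2 .
$$
Next, $(r^{(3)}+r^{(4)})_{ijkl}=\partial_i\Xi_{jkl}-\partial_j\Xi_{ikl}$, while $y_i(r^{(1)}+r^{(2)})_{ijkl}=p_{jkl}+m\Gamma^{(1)}_{jkl}$ by (\ref{radial}).
Using the skew-symmetry of $r$ in both pairs of indices, we obtain
$$
4\langle r^{(1)},r^{(3)}\rangle=\langle r^{(1)}+r^{(2)},r^{(3)}+r^{(4)}\rangle=2\langle p+m\Gamma^{(1)},\Xi\rangle .
$$
Consequently,
\begin{equation}\label{step1}
(m-1)\|p\|^2-2\langle r^{(1)},r^{(3)}\rangle=m\bigl((m-1)\|F\|^2+\langle \Xi,T\rangle\bigr).
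\end{equation}

Now we compute $\|F\|^2$. Put $a=h^{(1)}$, so that $h^{(2)}_{jl}=a_{lj}$, and let
$$
\alpha=\|a\|^2,\qquad \beta=\langle a_{jl},a_{lj}\rangle,\qquad w=\|\omega\|^2 .
$$
Then $\|h^{(1)}-h^{(2)}\|^2=2(\alpha-\beta)$. The definitions and the hypotheses give
\begin{gather*}
y_ja_{jl}=\omega_l,\qquad y_la_{jl}=0,\qquad y_l\omega_l=0,\\
\partial_Kh_{jl}=-a_{jl}-a_{lj},\qquad K_j\partial_kh_{jl}=\partial_k\omega_l-a_{kl}.
\end{gather*}
Passing to adjoints, and noting that $\omega$ has degree $m+1$, we find
\begin{equation}\label{pairings}
\begin{gathered}
\langle\partial_k\omega_l,a_{kl}\rangle=w,\qquad \langle\partial_k\omega_l,a_{lk}\rangle=0,\\
\langle\partial_k\omega_l,\partial_k\omega_l\rangle=(m+1)w,\qquad \langle\partial_k\omega_l,\partial_l\omega_k\rangle=-w .
\end{gathered}
\end{equation}
Since $F_{kl}=(\partial_k\omega_l-\partial_l\omega_k)-(a_{kl}-a_{lk})$, it follows that
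\begin{equation}\label{step2}
\|F\|^2=2(m+2)w-4w+2(\alpha-\beta)=2mw+2(\alpha-\beta).
\end{equation}

It remains to compute $\langle\Xi,T\rangle$. We have $\Xi_{jkl}=S_{jkl}-S_{jlk}$, where $S_{jkl}=\partial_{\psi e_k}h_{jl}+\partial_ka_{lj}$.
The tensor $T_{jkl}$ is skew-symmetric in $k,l$, and the adjoint of $\partial_{\psi e_k}$ is multiplication by $-K_k$. Hence
\begin{equation}\label{split}
\tfrac12\langle\Xi,T\rangle=\langle a_{lj},y_kT_{jkl}\rangle-\langle h_{jl},K_kT_{jkl}\rangle .
\end{equation}
Put $D_{jl}=K_k\Gamma_{jkl}=-a_{jl}-\partial_l\omega_j$. By (\ref{pairings}),
$$
\langle a_{jl},D_{jl}\rangle=-\alpha,\qquad \langle a_{lj},D_{jl}\rangle=-\beta-w .
$$
From (\ref{radial}) we get $y_kT_{jkl}=D_{jl}+(m+1)(a_{lj}-a_{jl})$, and so
\begin{equation}\label{first}
\langle a_{lj},y_kT_{jkl}\rangle=-\beta-w+(m+1)(\alpha-\beta).
\end{equation}
Further, $K_kT_{jkl}=\Gamma(e_j,\psi K,e_l)+D^{(2)}_{jl}-D^{(1)}_{jl}$. Skew-adjointness gives $\langle h,D^{(2)}\rangle=\beta+w$ and $\langle h,D^{(1)}\rangle=\alpha$. Also,
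$$
\Gamma(e_j,\psi K,e_l)=\partial_{\psi K}h_{jl}-\partial_l\bigl(h(e_j,\psi K)\bigr)+h(e_j,\psi^2e_l).
$$
The inner products of these three terms with $h_{jl}$ are $-z$, $0$ and $-\alpha$. Here we used $\partial_{\psi K}=K_k\partial_{\psi e_k}$ for the first term and $y_lh_{jl}=0$ for the second. Thus
\begin{equation}\label{second}
\langle h_{jl},K_kT_{jkl}\rangle=-z-2\alpha+\beta+w .
\end{equation}
By (\ref{split}), (\ref{first}) and (\ref{second}), we have $\langle\Xi,T\rangle=2z+2(m+3)(\alpha-\beta)-4w$.
Substituting this and (\ref{step2}) into (\ref{step1}), we get
$$
m\bigl(2z+4(m+1)(\alpha-\beta)+2(m+1)(m-2)w\bigr),
$$
which is the right-hand side of (\ref{sos}).

If this number is zero, then $z=0$ and $h^{(1)}=h^{(2)}$. So $h$ is constant along $V_1$, and in particular $\partial_Kh=0$.
Now $\mathcal{L}_Kh=0$ gives $h^{(1)}+h^{(2)}=0$. Hence $h^{(1)}=h^{(2)}=0$, and $h$ is neutral.
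\end{proof}

\section{Killing fields with a zero on Ricci-flat manifolds}\label{mainsec}

\begin{proof}[Proof of theorem \ref{theorem2}]
Denote the metric by $g$. We work in normal coordinates on a small ball around the origin of the tangent space $V$ at $o$, and write $O(k)$ for a smooth term
that vanishes to order $k$ at the origin. The flow of $K$ consists of isometries fixing $o$, so it is linear in these coordinates.
Thus $K=\psi y$, where $\psi$ is the value of $\nabla K$ at $o$. We use the notation of section \ref{algsec} for this $\psi$.

Write $g=\delta+\gamma$, where $\delta$ is the Euclidean metric. Then $\gamma=O(2)$, $\mathcal{L}_K\gamma=0$, and $y_j\gamma_{jl}=0$ by the Gauss lemma.
The tensor $\pi^*\gamma$ has the same three properties. The metric
$$
g^0=\delta+\pi^*\gamma
$$
is the product of the Euclidean metric on $V_1$ and the restriction of $g$ to $V_0$. Its curvature tensor $R^0$ and its Ricci tensor $\Ric^0$ are neutral.
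We are going to prove that $g=g^0$ near $o$.

Suppose the contrary. Since $g$ is analytic in normal coordinates,
$$
g-g^0=h+O(m+1),
$$
where $h\neq0$ is homogeneous of some degree $m\geq2$. We have $y_jh_{jl}=0$ and $\mathcal{L}_Kh=0$. Also $\pi^*h=0$, so $h$ is not neutral.
Put $d=m-2$ and define $r$, $p$, $s$ by (\ref{defs}). They have degrees $d$, $d+1$ and $d$.

The coordinate expression for the curvature consists of second derivatives of the metric and of terms quadratic in its first derivatives.
The first derivatives of $g$ and $g^0$ are $O(1)$, and they differ by $O(m-1)$. Therefore,
\begin{equation}\label{curvexp}
R=R^0-\tfrac12\,r+O(d+1).
\end{equation}
Taking the trace, we get $0=\Ric^0_{ik}-\frac12r_{ijkj}+O(d+1)$. So $r_{ijkj}$ is twice a Taylor component of $\Ric^0$. Hence it is neutral, and lemma \ref{harmonic} applies.

Since $\pi^*\gamma(K,\cdot)=0$, the $1$-form $g(K,\cdot)$ has the components $y_i\psi_{il}+O(m+1)$. Its covariant derivative is skew-symmetric, and so is one half of its exterior derivative.
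Thus $\Psi=\psi+O(m)$. This estimate persists when indices are raised, because $g^{-1}=(g^0)^{-1}+O(m)$ and $g^0$ is a product metric which is Euclidean on $V_1$.
Every contraction of $R^0$ with $\psi$ or $K$ vanishes. So (\ref{curvexp}) gives, for the tensors of lemma \ref{identity},
$$
U=-\tfrac12r^{(1)}+O(d+1),\qquad \sigma=-\tfrac12s+O(d+1),\qquad P=-\tfrac12p+O(d+2).
$$

Now we insert these expansions into (\ref{main}). The last term of (\ref{main}) is $O(2d+2)$, and the other terms are $O(2d)$.
In their parts of degree $2d$ the metric and the covariant derivative may be replaced by the Euclidean ones. Since $r^{(1)}_{kqjp}=r^{(3)}_{jpkq}$, we obtain the polynomial identity
$$
\Delta|p|^2+3|s|^2-4\,\partial_js_{kl}\,p_{jkl}-4\,r^{(1)}_{ijkl}r^{(3)}_{ijkl}=0
$$
with the Euclidean Laplacian. Apply the operator $(2^d\,d!)^{-1}\Delta^d$ to it. By lemma \ref{harmonic} and (\ref{fischer}), we have $\Delta p=-\partial s$, $\Delta^2p=0$ and $\|\partial s\|^2=d\|s\|^2$.
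By lemma \ref{powers}, the four terms become
$$
2(d+1)\|p\|^2+\tfrac12d(d+1)\|s\|^2,\qquad 3\|s\|^2,\qquad 2d\|s\|^2,\qquad -4\langle r^{(1)},r^{(3)}\rangle .
$$
Adding them, we get
$$
2\Bigl((m-1)\|p\|^2-2\langle r^{(1)},r^{(3)}\rangle\Bigr)+\tfrac12\,m(m+1)\|s\|^2=0 .
$$
But the first summand is positive by proposition \ref{squares}. This contradiction shows that $g=g^0$ near $o$.

So near $o$ the metric is a product, and $K=\psi y$ rotates its flat factor $V_1$. In particular, $\nabla\nabla K=0$ near $o$.
By analyticity, this holds on the whole manifold.
\end{proof}

The passage from a parallel tensor on the cone to constant curvature is standard; compare \cite[section 5]{Mor}, where the Killing field is assumed from the start to satisfy the
second order equation that holds on the round sphere.

\begin{proof}[Proof of theorem \ref{theorem1}]
Let $K\neq0$ be consistent and vanish at $o\in M$. By lemma \ref{cone}, theorem \ref{theorem2} applies to $K$ on the cone over $M$.
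Hence the operator $\bar\nabla K$ is parallel. By (\ref{conecon}) it maps $\varrho\,\partial_\varrho$ to $K$.
So it is not identically zero, and it has a nontrivial kernel at the point $(1,o)$. Its kernel is therefore a proper nonzero parallel distribution on the cone,
and lemma \ref{gallot} finishes the proof.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor1}]
By theorem \ref{theorem1}, the evaluation map from a consistent Lie algebra to any tangent space of $M$ is injective.
For $M=G/H$ the kernel of this map at the base point is the Lie algebra of $H$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor2}]
If $\chi(M)\neq0$, then every vector field on $M$ has a zero. The universal cover of $M$ is compact by Myers' theorem.
For $n=4$ its Euler characteristic is $2+b_2>0$, hence $\chi(M)>0$. This proves 1).

A consistent Lie algebra is a subalgebra of a compact Lie algebra, and it has dimension at most $n\leq7$ by corollary \ref{cor1}.
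The only compact simple Lie algebra of dimension at most $7$ is $su(2)$. If the algebra were transitive, its simply connected group would be
the universal cover of $M$. This group would be compact, hence semisimple, and $n$ would be divisible by $3$.
\end{proof}

\section{More detailed study of the Sasakian case}\label{sassec}

A Sasakian structure with the metric $g$ is a parallel orthogonal complex structure $J$ on the cone over $M$. Its Reeb field is $\xi=JE$, where $E=\varrho\,\partial_\varrho$.
Note that $\bar\nabla E=\Id$.

Let $\mathfrak{g}$ be the Lie algebra of all Killing fields on $M$, and let $\mathfrak{r}$ consist of those $\xi\in\mathfrak{g}$ for which $\bar\nabla\xi$ is parallel.
The space $\mathfrak{r}$ is preserved by all isometries, so it is an ideal in $\mathfrak{g}$.

\begin{lemma}\label{reeb}
{\rm 1)} For $\xi\in\mathfrak{r}$ and $K\in\mathfrak{g}$ the function $Y(\xi,K)$ is constant. Hence $K+\xi$ is consistent if and only if $K$ is.

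{\rm 2)} If $(M,g)$ is Sasakian and not of constant curvature, then the nonzero elements of $\mathfrak{r}$ are exactly the nonzero multiples of Reeb fields.
The algebra $\mathfrak{r}$ is $su(2)$ if $g$ is $3$-Sasakian, and is one-dimensional otherwise.
\end{lemma}

\begin{proof}
We compute on the cone, with $A=\bar\nabla\xi$. Since $A$ is parallel, lemma \ref{identity} gives $R_{ijkl}A_{kl}=-\Delta A_{ij}=0$.
By lemma \ref{cone} and (\ref{kostant}), the derivative of $2Y(\xi,K)$ in the direction $e_j$ is $K_iR_{ijkl}A_{kl}=0$. This proves 1).

If $A$ is a parallel skew-symmetric operator on the cone, then $AE$ is a Killing field with $\bar\nabla(AE)=A$. It is orthogonal to $E$ and commutes with $E$, so it comes from $M$.
Thus $\xi\mapsto\bar\nabla\xi$ identifies $\mathfrak{r}$ with the space of all such operators, and it reverses the sign of brackets.
By lemma \ref{gallot} the holonomy of the cone is irreducible. So the parallel symmetric operators are scalar, and each $A\neq0$ is a multiple of a complex structure.
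By Schur's lemma the algebra of all parallel operators is $\mathbb{R}$, $\mathbb{C}$ or $\mathbb{H}$. The first case is excluded by the Sasakian structure,
and the last case means that $g$ is $3$-Sasakian.
\end{proof}

\begin{proof}[Proof of theorem \ref{theorem3}]
By lemma \ref{reeb} it suffices to show that a consistent field $K$ lies in $\mathfrak{r}$.
The $L^2$ inner product on $\mathfrak{g}$ is $\Ad$-invariant, so the orthogonal complement $\mathfrak{r}^\bot$ is an ideal that commutes with $\mathfrak{r}$.
The component $L$ of $K$ in $\mathfrak{r}^\bot$ is consistent by lemma~\ref{reeb}.

Let $\xi=JE$ be a Reeb field and put $\mu=g(L,\xi)$. Since $L$ and $\xi$ are commuting Killing fields,
$$
\grad\mu=-\nabla_\xi L-\nabla_L\xi=-2\nabla_L\xi .
$$
Let $o$ be a point of maximum of $\mu$. At the point $(1,o)$ of the cone, (\ref{conecon}) gives $JL=\bar\nabla_L\xi=-\mu\,\partial_\varrho$, that is, $L=\mu\,\xi$.
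So the Killing field $L-\mu(o)\xi$ vanishes at $o$. It is consistent by lemma \ref{reeb}, hence it is zero by theorem \ref{theorem1}.
Thus $L\in\mathfrak{r}\cap\mathfrak{r}^\bot=0$.
\end{proof}

Together with lemma \ref{bochner} this gives

\begin{corollary}
On a compact Sasaki--Einstein manifold of non-constant curvature, every unit Killing field is a Reeb field.
\end{corollary}

\section{Further study of the homogeneous case}\label{homsec}

We need the following consequence of theorems 1 and 2 of \cite{Nik}.

\begin{proposition}[Nikonorov]\label{nik}
Let a compact connected Lie group $G$ act transitively and effectively by isometries on a Riemannian manifold, and let $K\in\mathfrak{g}$ be a Killing field of constant length.
Let $\mathfrak{g}_1$ be a simple ideal in which $K$ has a nonzero component, and let $\mathfrak{k}$ be the centralizer of $K$ in $\mathfrak{g}_1$.
Then either all elements of $\mathfrak{g}_1$ have constant length, or $(\mathfrak{g}_1,\mathfrak{k})$ is an irreducible Hermitian symmetric pair with $\mathfrak{g}_1$ classical.
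\end{proposition}

\begin{proof}[Proof of theorem \ref{theorem4}]
Let $o$ be the base point of $M=G/H$. A Killing field is determined by its value and its covariant derivative at $o$. Hence $(X,X')\mapsto Y(X,X')(o)$
is a positive definite inner product on $\mathfrak{g}$. Extend it to a left-invariant metric on $G$, and let $G$ act on itself by left translations.
At a point $a\in G$, the Killing field of this action generated by $X\in\mathfrak{g}$ has the squared length
$$
Y\bigl(\Ad(a^{-1})X,\Ad(a^{-1})X\bigr)(o)=Y(X,X)\bigl(a(o)\bigr).
$$
Therefore, $X$ is consistent on $M$ if and only if it has constant length on $G$.

Now proposition \ref{nik} shows that either $(\mathfrak{g}_1,\mathfrak{k})$ is a classical Hermitian symmetric pair, or $\mathfrak{g}_1$ is consistent.
In the latter case $\mathfrak{g}_1\cap\mathfrak{h}=0$ by theorem \ref{theorem1}, since the elements of $\mathfrak{h}$ vanish at $o$.
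If $\mathfrak{g}=\mathfrak{g}_1$ is exceptional and $\mathfrak{h}\neq0$, then neither case is possible.
\end{proof}

\section{Unsolved questions}\label{questsec}

Theorem \ref{theorem1} leaves only the nowhere vanishing consistent fields. Outside constant curvature, all examples known to us have constant length.

\begin{question}\label{q1}
Does every consistent Killing field on a compact Einstein manifold of non-constant curvature have constant length?
\end{question}

The answer is affirmative if $\chi(M)\neq0$ and if $M$ is Sasakian, by corollary \ref{cor2} and theorem \ref{theorem3}.
The computations of \cite{HMP} give further evidence. They cover some locally free actions of $SU(2)$ on non-Sasakian circle bundles, which our theorems do not reach.
Here is a special case of question \ref{q1}.

\begin{question}
Let $g$ be a left-invariant Einstein metric on a compact simple Lie group, and suppose that the Lie algebra generating the left translations is consistent.
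Is $g$ bi-invariant?
\end{question}

For vacua with a warp factor or with additional fluxes, the function (\ref{defY}) has to be modified, and the relevant cone need not be Ricci-flat.

\begin{problem}
Find an analogue of theorem \ref{theorem2} for such vacua, and determine which of them admit Pauli reductions.
\end{problem}

\end{document}
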